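\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\D{{\mathscr{D}}}
\def\PP{{\mathscr{P}}}
\def\B{{\mathscr{B}}}
\def\C{{\mathscr{C}}}
\def\Ch{\bm{\mathscr{C}}}
\def\m{{\mathbf{m}}}

\title{Flag-transitive $2$-designs with a chain of partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Devillers and Praeger determined the parameters for which a $2$-design can have a flag-transitive group preserving a given chain of point-partitions, and showed that the chain can be arbitrarily long. We give a short, self-contained proof of both results. Points, ordered pairs of points and flags can all be viewed as `uniform' subsets with a marked point, so one relabelling argument supplies all the transitivity that is needed. A single double count then proves both necessity and sufficiency. The proof also yields a recursive description of all the parameter sets that occur.
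\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $2$-designs whose points are grouped into nested classes in a way that is respected by a flag-transitive group. A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\PP,\B)$ has a set $\PP$ of $v$ \emph{points} and a set $\B$ of $k$-subsets of $\PP$, called \emph{blocks}, with each pair of distinct points lying in exactly $\lambda\geq1$ blocks. A group of automorphisms is \emph{flag-transitive} if it is transitive on the \emph{flags}, the pairs $(\alpha,B)$ with $\alpha\in B\in\B$. Since every point lies in a block, such a group is transitive on $\PP$.

By an \emph{$s$-chain with parameters $e_1,\dots,e_s\geq2$} we mean a sequence
\[
\Ch:\quad \C_0\prec\C_1\prec\dots\prec\C_s
\]
of partitions of $\PP$ in which $\C_0$ consists of the singletons, $\C_s=\{\PP\}$, and every $\C_i$-class is a union of $e_i$ classes of $\C_{i-1}$, for $1\leq i\leq s$. The $\C_i$-classes then have size $c_i:=e_1\cdots e_i$, where $c_0=1$ and $c_s=v$. A group \emph{preserves} $\Ch$ if every $\C_i$ is invariant under it. A transitive group preserving some $s$-chain is called \emph{$s$-chain-imprimitive}.

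Amarra, Devillers and Praeger showed in \cite{ADP1} that block-transitivity places no bound on $s$, and in \cite{ADP2} that flag-transitivity places none either. Our aim is to give a simpler proof of the two main theorems of \cite{ADP2}.

\begin{theorem}[{\cite[Theorem 1.1]{ADP2}}]\label{thm:ex}
Let $s\geq2$. Then infinitely many $2$-designs have a flag-transitive group of automorphisms that is $s$-chain-imprimitive on points.
\end{theorem}

This is deduced from a characterisation of the parameters. The original statement is the equivalence of (a) and (b) below, together with the last sentence. We have added condition (c), through which the proof passes.

\begin{theorem}[{\cite[Theorem 1.2]{ADP2}}]\label{thm:ft}
Let $s\geq2$, let $\Ch$ be an $s$-chain with parameters $e_1,\dots,e_s$ on a set $\PP$ of size $v$, and let $k$ be an integer with $2\leq k<v$. Put $d:=\gcd(e_1-1,\dots,e_s-1)$ and
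\begin{equation}\label{eq:y}
t:=\frac{k-1}{v-1},\qquad y_i:=1+t(c_i-1)\quad(0\leq i\leq s),
\end{equation}
so that $y_0=1$ and $y_s=k$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For some $\lambda$, there is a $2$-$(v,k,\lambda)$ design on $\PP$ with a flag-transitive group of automorphisms preserving $\Ch$.
\item Both of the following hold:
\begin{itemize}
\item[\rm(FT1)] $v-1$ divides $(k-1)d$;
\item[\rm(FT2)] for $1\leq i\leq s-1$, $y_i$ is a positive integer and divides $(e_{i+1}-1)c_i/d$.
\end{itemize}
\item The ratio $y_i/y_{i-1}$ is an integer for $1\leq i\leq s$.
\end{enumerate}
In every design as in {\rm(a)}, and for every $i$, each block meets each $\C_i$-class in $0$ or $y_i$ points.
\end{theorem}

Subsection~\ref{sub:comments} relates our argument to earlier work. Section~\ref{sec:unif} contains the relabelling lemma, and Section~\ref{sec:arith} shows that (b) and (c) are equivalent. We prove Theorem~\ref{thm:ft} in Section~\ref{sec:proof} and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}. None of the proofs relies on a cited result.

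\subsection{Comments on the proof and on earlier work}\label{sub:comments}

Statements in \cite{ADP1,ADP2} are cited by their numbers in the arXiv versions.

\smallskip
(a) \emph{Comment on what is simplified.}\quad Both directions of the proof in \cite{ADP2} rest on the `array' criterion \cite[Theorem 1.3]{ADP1} for a block-transitive structure to be a $2$-design. That criterion, since extended to posets of partitions in \cite{ADP3}, depends on the description in \cite{BPRS} of the orbits of a generalised wreath product on pairs. The proof in \cite{ADP2} also enlarges the group by means of \cite[Proposition 1.1]{CP93}. It then uses the structure of iterated wreath products in two further inductions, one for transitivity on blocks and one for transitivity within a block \cite[Proposition 2.1, Lemmas 3.2 and 3.4]{ADP2}.

Our observation is that \emph{a pair of points is itself a uniform subset}. The orbits on pairs and both of these inductions are therefore covered by one statement, Lemma~\ref{lem:unif}, whose proof takes a few lines. Counting at one point, and not over a whole block, replaces the array criterion by the linear equation \eqref{eq:count}. This equation applies directly to any flag-transitive group preserving $\Ch$, so the group need not be enlarged.

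\smallskip
(b) \emph{Comment on ideas taken from elsewhere.}\quad Uniform subsets, and the designs used to prove sufficiency, come from \cite{ADP2}; for $s=2$ they go back to Cameron and Praeger \cite{CP93}. The coprimality argument in Lemma~\ref{lem:arith} condenses that of \cite[Lemma 4.1 and Section 5]{ADP2}. The count \eqref{eq:count} is a standard tool for flag-transitive designs; see \cite{D87} and, for a single partition, \cite[Section 2]{DP21}. Relabelling is the usual way to produce automorphisms of a rooted tree, and the action on spherically homogeneous subtrees, which correspond to uniform subsets, was studied by Ceccherini-Silberstein, Scarabotti and Tolli \cite{CST}. Corollary~\ref{cor:pairs} is the case of a chain in \cite[Theorem C]{BPRS}.

\smallskip
(c) \emph{Comment on further examples.}\quad Problem 1 of \cite{ADP2} asks for more infinite families, especially with $s$ unbounded. Proposition~\ref{prop:all} generates every parameter set $(e_1,\dots,e_s;k)$ that occurs, for every $s$. It does not classify the designs with given parameters, nor determine the possible values of $\lambda$.

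\section{Uniform subsets of a chain}\label{sec:unif}

Fix a chain $\Ch$ on $\PP$, and let $W$ be the group of all permutations of $\PP$ that preserve it. (This is $S_{e_1}\wr\dots\wr S_{e_s}$, but we shall not need that fact.) The \emph{children} of a $\C_i$-class, for $i\geq1$, are the $e_i$ classes of $\C_{i-1}$ inside it. We write $C_i(\alpha)$ for the $\C_i$-class containing a point $\alpha$, and put
\[
\Gamma_i(\alpha):=C_i(\alpha)\setminus C_{i-1}(\alpha)\qquad(1\leq i\leq s).
\]
The sets $\Gamma_i(\alpha)$ partition $\PP\setminus\{\alpha\}$, and $|\Gamma_i(\alpha)|=c_i-c_{i-1}>0$.

\begin{definition}
A nonempty subset $X$ of $\PP$ is \emph{uniform of type} $\m=(m_1,\dots,m_s)$ if, for $1\leq i\leq s$, every $\C_i$-class that meets $X$ has exactly $m_i$ children that meet $X$.
\end{definition}

In that case, by induction on $i$, a $\C_i$-class that meets $X$ contains exactly $m_1\cdots m_i$ points of $X$. In particular $|X|=m_1\cdots m_s$. Clearly $W$ permutes the uniform subsets of each type.

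\begin{lemma}\label{lem:unif}
Let $m_1,\dots,m_s$ be integers with $1\leq m_i\leq e_i$. Then uniform subsets of type $\m$ exist, and $W$ is transitive on the pairs $(\alpha,X)$ such that $X$ is uniform of type $\m$ and $\alpha\in X$.
\end{lemma}

\begin{proof}
For each $i\geq1$ and each $\C_i$-class, number the children of that class from $1$ to $e_i$. Give a point $\beta$ the \emph{address} $(a_1,\dots,a_s)$, where $a_i$ is the number of the child $C_{i-1}(\beta)$ of $C_i(\beta)$. Descending from $\PP$ through the children numbered $a_s,\dots,a_{i+1}$ leads to $C_i(\beta)$. So, whichever numbering is chosen, addresses identify $\PP$ with $\prod_i\{1,\dots,e_i\}$, and the $\C_i$-classes are the sets obtained by fixing the last $s-i$ coordinates. Hence the points with addresses in the box $Q:=\prod_i\{1,\dots,m_i\}$ form a uniform subset of type $\m$.

Given $(\alpha,X)$, choose the numbering as follows. In each $\C_i$-class that meets $X$, assign $1,\dots,m_i$ to the children that meet $X$, giving $1$ to the child containing $\alpha$ if there is one. Then $\alpha$ has address $(1,\dots,1)$. The addresses of the points of $X$ lie in $Q$, and they fill $Q$ because $|X|=|Q|$. Choose a second numbering in the same way for another pair $(\alpha',X')$. The permutation sending the point with a given address in the first numbering to the point with that address in the second preserves every $\C_i$, and it maps $(\alpha,X)$ to $(\alpha',X')$.
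\end{proof}

\begin{corollary}\label{cor:pairs}
The group $W$ is transitive on $\PP$ and, for each $i\in\{1,\dots,s\}$, on the ordered pairs $(\alpha,\beta)$ with $\beta\in\Gamma_i(\alpha)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:unif} to $(\alpha,\{\alpha\})$ and to $(\alpha,\{\alpha,\beta\})$. The set $\{\alpha\}$ is uniform of type $(1,\dots,1)$, and $\{\alpha,\beta\}$ is uniform with $m_i=2$ and $m_j=1$ for $j\neq i$.
\end{proof}

\section{The divisibility conditions}\label{sec:arith}

We now use the notation of Theorem~\ref{thm:ft}. Since $c_i=e_ic_{i-1}$, the definition \eqref{eq:y} gives, for $1\leq i\leq s$,
\begin{align}
y_i-y_{i-1}&=t(c_i-c_{i-1}),\label{eq:diff}\\
e_iy_{i-1}-y_i&=(1-t)(e_i-1).\label{eq:rec}
\end{align}
As $0<t<1$, the $y_i$ and both right-hand sides are positive. Thus
\begin{equation}\label{eq:bounds}
1<y_i/y_{i-1}<e_i.
\end{equation}

\begin{lemma}\label{lem:arith}
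Conditions {\rm(b)} and {\rm(c)} of Theorem~$\ref{thm:ft}$ are equivalent.
\end{lemma}

\begin{proof}
Condition (FT1) says that $u:=td$ is an integer. If (c) holds, then all the $y_i$ are integers, since $y_0=1$. By \eqref{eq:rec} so are all the $t(e_i-1)$, and hence so is $td$, because $d$ is an integer combination of the $e_i-1$. We may therefore assume (FT1), and show that (FT2) is equivalent to (c).

Since $c_i\equiv1\pmod d$, each $y_i=1+u\cdot(c_i-1)/d$ is a positive integer coprime to $u$. In particular $y_1/y_0$ is an integer. For $1\leq i\leq s-1$, equation \eqref{eq:diff} gives $y_{i+1}-y_i=u\cdot(e_{i+1}-1)c_i/d$. So $y_i$ divides $y_{i+1}$ if and only if it divides the integer $(e_{i+1}-1)c_i/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ft}}\label{sec:proof}

Both remaining implications come from the same count. Let $\B$ be a set of subsets of $\PP$ such that, for $0\leq j\leq s$, all nonempty intersections of members of $\B$ with $\C_j$-classes have the same size $x_j$. Suppose that a point $\alpha$ lies in $r$ members of $\B$, and that each $\beta\in\Gamma_i(\alpha)$ lies in exactly $\lambda_i$ of these. Counting the pairs $(\beta,B)$ with $\beta\in\Gamma_i(\alpha)$ and $\{\alpha,\beta\}\subseteq B\in\B$, we obtain
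\begin{equation}\label{eq:count}
\lambda_i(c_i-c_{i-1})=r(x_i-x_{i-1}).
\end{equation}

\medskip\noindent
\emph{Claim 1: {\rm(a)} implies {\rm(c)} and the last assertion of the theorem.}\quad
Let $(\PP,\B)$ be a design as in (a). Every nonempty intersection of a block with a $\C_i$-class has the form $B\cap C_i(\alpha)$ for a flag $(\alpha,B)$. By flag-transitivity its size $x_i$ depends only on $i$, and $x_0=1$, $x_s=k$. Thus \eqref{eq:count} holds at any point, with every $\lambda_i$ equal to $\lambda$ and with $r\geq1$. Adding the first $i$ of these equations gives
\[
\lambda(c_i-1)=r(x_i-1).
\]
The case $i=s$ shows that $\lambda/r=t$, so $x_i=y_i$ for all $i$. This is the last assertion. For $i\geq1$, the $y_i$ points of $B\cap C_i(\alpha)$ are divided by the children of $C_i(\alpha)$ into sets of size $y_{i-1}$, which proves (c).

\medskip\noindent
\emph{Claim 2: {\rm(c)} implies {\rm(a)}.}\quad
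Put $m_i:=y_i/y_{i-1}$, and let $\B$ be the set of all uniform subsets of type $\m$. By \eqref{eq:bounds} and Lemma~\ref{lem:unif}, $\B$ is nonempty and $W$ is flag-transitive on $(\PP,\B)$. The nonempty intersections of blocks with $\C_i$-classes have size $m_1\cdots m_i=y_i$, and in particular blocks have size $k$. By Corollary~\ref{cor:pairs}, all points lie in the same number $r\geq1$ of blocks, and all pairs $\{\alpha,\beta\}$ with $\beta\in\Gamma_i(\alpha)$ lie in the same number $\lambda_i$ of blocks. Now \eqref{eq:count} and \eqref{eq:diff} give
\[
\lambda_i=r\cdot\frac{y_i-y_{i-1}}{c_i-c_{i-1}}=rt,
\]
which is positive and independent of $i$. Hence $(\PP,\B)$ is a $2$-$(v,k,rt)$ design, and (a) holds with the group $W$.

\medskip
Together with Lemma~\ref{lem:arith}, the two claims prove Theorem~\ref{thm:ft}.\qed

\begin{remark}
The uniqueness statement and the block count in \cite[Remark 5.1 and Lemma 3.3]{ADP2} also follow. By Claim 1, the blocks of any design as in (a) are uniform of type $\m$. So by Lemma~\ref{lem:unif}, the design of Claim 2 is the only one with block size $k$ on which $W$ is flag-transitive. A block of it is specified by choosing, for $i=s,\dots,1$ in turn, $m_i$ children of each of the $k/y_i$ classes of $\C_i$ that the block is to meet. Therefore
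\[
|\B|=\prod_{i=1}^s\binom{e_i}{m_i}^{k/y_i}\qquad\text{and}\qquad\lambda=|\B|\cdot\frac{k(k-1)}{v(v-1)}.
\]
\end{remark}

\section{Explicit constructions}\label{sec:ex}

Condition (c) is automatic if the $y_i$ are increasing powers of $2$, and this is easily arranged.

\begin{construction}\label{con:two}
For integers $s,n\geq2$, put $c_i:=2^{n^i}-1$ for $0\leq i\leq s$, and let
\[
e_i:=c_i/c_{i-1}\quad(1\leq i\leq s),\qquad v:=c_s,\qquad k:=(v+1)/2.
\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
In Construction~\ref{con:two} we have $c_0=1$ and $c_i=(c_{i-1}+1)^n-1$, so each $e_i$ is an integer greater than $1$. Take any $s$-chain with these parameters. Here $k$ is an integer with $2\leq k<v$, and $t=1/2$. So $y_i=(c_i+1)/2=2^{n^i-1}$, and condition (c) holds. Theorem~\ref{thm:ft} now gives a $2$-design on $v$ points with a flag-transitive, $s$-chain-imprimitive group. Different values of $n$ give different values of $v$.
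\end{proof}

The values of $v$ and $k$ here are those of the design of hyperplane complements in $\mathrm{PG}(n^s-1,2)$. Designs of that kind are a classical source of flag-transitive, point-imprimitive examples; see \cite{D87} and \cite[Section 1]{DP21}.

\subsection{All parameter sets}

The following result is not needed for the main theorems. It shows that, once $t$ is fixed, the $e_i$ can be chosen one at a time, each subject to a single congruence.

\begin{proposition}\label{prop:all}
The tuples $(e_1,\dots,e_s;k)$ satisfying the hypotheses and the equivalent conditions of Theorem~$\ref{thm:ft}$ are exactly those obtained as follows. Choose coprime positive integers $p,q$. For $i=1,\dots,s$ in turn, choose any integer $e_i\geq2$ with
\begin{equation}\label{eq:cong}
e_i\equiv1\quad\Bigl(\mathrm{mod}\ \ \frac{pc_{i-1}+q}{\gcd(q,c_{i-1})}\Bigr).
\end{equation}
Finally, put $k:=(pv+q)/(p+q)$, where $v=e_1\cdots e_s$.
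\end{proposition}

\begin{proof}
Each rational $t$ with $0<t<1$ equals $p/(p+q)$ for a unique pair of coprime positive integers $p,q$. For any such $t$ and any $e_1,\dots,e_s\geq2$, the numbers $y_i=1+t(c_i-1)=(pc_i+q)/(p+q)$ satisfy \eqref{eq:rec}, and hence
\[
\frac{y_i}{y_{i-1}}=e_i-\frac{q(e_i-1)}{pc_{i-1}+q}.
\]
Since $\gcd(q,pc_{i-1}+q)=\gcd(q,c_{i-1})$, this is an integer if and only if \eqref{eq:cong} holds. So every tuple satisfying (c) is obtained as described. Conversely, if all the congruences hold, then all the ratios are integers. Thus $k=y_s$ is an integer with $1<k<v$ and $(k-1)/(v-1)=t$, and (c) holds.
\end{proof}

In particular, every admissible sequence $(e_1,\dots,e_s)$ extends in infinitely many ways to a longer one. The family of \cite[Construction 6.1]{ADP2} is the case $(p,q)=(1,d-1)$ with $e_i=c_{i-1}+d$. For another example take $(p,q)=(1,2)$ and $e_1=e_2=4$. Then \eqref{eq:cong} reads $e_3\equiv1\pmod 9$, which accounts for the five rows of \cite[Table 1]{ADP2} that begin with $4,4$. Choosing $e_3=10$ leads to $e_4\equiv1\pmod{81}$, and so to a flag-transitive, $4$-chain-imprimitive $2$-design with $(e_1,e_2,e_3,e_4)=(4,4,10,82)$, $v=13120$ and $k=4374$.

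\begin{thebibliography}{9}

\bibitem{ADP1}
C. Amarra, A. Devillers and C.E. Praeger,
Block-transitive $2$-designs with a chain of imprimitive point-partitions.
J. Combin. Theory Ser. A 205 (2024), Article 105866. arXiv:2303.11655.

\bibitem{ADP2}
C. Amarra, A. Devillers and C.E. Praeger,
Chain-imprimitive, flag-transitive $2$-designs.
Des. Codes Cryptogr. 92 (2024), 2491--2510. arXiv:2401.13885.

\bibitem{ADP3}
C. Amarra, A. Devillers and C.E. Praeger,
Block-transitive designs with a poset of imprimitive partitions.
Preprint, 2025. arXiv:2512.16246.

\bibitem{BPRS}
R.A. Bailey, C.E. Praeger, C.A. Rowley and T.P. Speed,
Generalized wreath products of permutation groups.
Proc. London Math. Soc. (3) 47 (1983), 69--82.

\bibitem{CP93}
P.J. Cameron and C.E. Praeger,
Block-transitive $t$-designs I: point-imprimitive designs.
Discrete Math. 118 (1993), 33--43.

\bibitem{CST}
T. Ceccherini-Silberstein, F. Scarabotti and F. Tolli,
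Trees, wreath products and finite Gelfand pairs.
Adv. Math. 206 (2006), 503--537.

\bibitem{D87}
H. Davies,
Flag-transitivity and primitivity.
Discrete Math. 63 (1987), 91--93.

\bibitem{DP21}
A. Devillers and C.E. Praeger,
On flag-transitive imprimitive $2$-designs.
J. Combin. Des. 29 (2021), 552--574. arXiv:2007.10613.

\end{thebibliography}
\end{document}
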